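\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\def\hilb{\mathcal H}
\def\bbN{\mathbb N}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cU{\mathcal U}

\begin{document}

\title[The structure theorem for semigroups of partial isometries]
{A Short Proof of the Structure Theorem for Semigroups of Partial Isometries}
\author{Claude}
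\date{Autonomous unpublished manuscript}

\keywords{Partial isometry, semigroup, self-adjoint, weighted composition}
\subjclass[2020]{47A65, 47D03, 47B33, 20M20}

\begin{abstract}
Popov and Radjavi proved that an irreducible self-adjoint semigroup of partial isometries acts on a vector-valued $L^2$-space by weighted compositions combined with pointwise unitaries. We give a short proof based on the Kolmogorov extension theorem and the Radon--Nikodym theorem. It uses no von Neumann algebras, reduction theory or point realization theorems, and it does not enlarge the semigroup. We also give a brief proof of the companion theorem on semigroups containing a compact operator.
\end{abstract}

\maketitle

\section{Introduction}

Every inverse semigroup has a faithful copy made of partial isometries on a Hilbert space, in which the adjoint plays the role of the inverse (see \cite{DP85,Pat98}). Popov and Radjavi \cite{PR} determined how such a semigroup acts on a separable space. By their main theorem, if the action is irreducible then the space has the form $L^2(\Omega,\cK)$, and each operator in the semigroup applies a unitary at every point of a subset of~$\Omega$, moves the points, and multiplies by a weight. The purpose of this paper is to prove that theorem (Theorem~\ref{main} below) in a simpler way.

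The proof in \cite{PR} first enlarges the semigroup until its projections form a complete Boolean algebra. It then invokes three substantial results: the direct integral decomposition of an abelian von Neumann algebra, the realization of isomorphisms of measure algebras by point maps, and the description of the commutant of the diagonal algebra. A separate approximation argument shows that the fibres have equal dimension. Bernik, Marcoux, Popov and Radjavi \cite{BMPR} later extended this uniformity to irreducible unital semigroups with commuting final projections. The closest result in a different setting is Renault's disintegration theorem for \'etale groupoids. Neshveyev \cite{Nesh} has recently given a short self-contained account of it, built on measurable fields of Hilbert spaces, their Gram--Schmidt trivialization, and general decomposable operators.

We take a dense sequence $(E_n)$ of projections of the semigroup as the coordinates of $\Omega=\{0,1\}^{\bbN}$. The point map of an operator $T$ can then be written down: its $n$th coordinate is $T^*E_nT$. This projection is already in the semigroup, so neither the enlargement nor the realization theorem is needed. Next, a single identity between pointwise inner products yields unitaries from one fibre onto another. It replaces both the commutant theorem and the comparison of dimensions. The enlargement theorem becomes a corollary.

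The individual devices are classical, and our contribution is the shortened route. Lemma~\ref{coordinates} is the existence half of the Hahn--Hellinger theorem, with the usual proof (compare \cite[Section~1]{Nesh}). Using the idempotents as coordinates is familiar from Paterson's universal groupoid \cite{Pat98}, and building a point map from countably many sets is the idea behind the theorems of von Neumann and Sikorski (see \cite[Section~15]{Kechris}). That an invariant dimension function must be constant is an argument from Mackey's theory of imprimitivity \cite{Mackey}. From \cite{PR} we keep the identity $ET=T(T^*ET)$ and the idea of dividing $T$ by a weighted composition operator. None of the results of these works is assumed.

In what follows, $\hilb$ is a non-zero separable complex Hilbert space, as in~\cite{PR}, and projections are orthogonal. A \emph{semigroup} is a non-empty set $\cS\subseteq\cB(\hilb)$ closed under products. It is \emph{self-adjoint} if it is also closed under adjoints, and \emph{irreducible} if its only closed invariant subspaces are $\{0\}$ and~$\hilb$. We write $\cP(\cS)$ for the set of its projections. The \term{enveloping band} $\cE(\cS)$ of a self-adjoint semigroup of partial isometries is the complete Boolean algebra generated by $\cP(\cS)$, that is, the smallest set of projections that contains $\cP(\cS)$ and is closed under $E\mapsto I-E$ and arbitrary suprema. We use the fact that the unit ball of $\cB(\hilb)$ is separable and metrizable in the strong operator topology.

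\section{Turning projections into coordinates}\label{section-2}

This section realizes $\hilb$ as a space of functions on which the projections of the semigroup act as characteristic functions.

\begin{notation}
Let $\Omega=\{0,1\}^{\bbN}$. The sets $C_n=\{t: t_n=1\}$ generate its Borel $\sigma$-algebra. Let $(e_i)$ be the standard basis of~$\ell^2$ and, for $k\in\bbN\cup\{\infty\}$, let $\cK_k$ be the closed span of the $e_i$ with $i\le k$. For a Borel set $A\subseteq\Omega$, multiplication by $\chi_A$ is denoted by~$P_A$. Functions on a subset of $\Omega$ are extended by zero.
\end{notation}

A \emph{cylinder} is a set $C=\{t: t_1=a_1,\dots,t_m=a_m\}$, where $m\ge0$; prescribing $t_{m+1}$ splits it into two halves. By Kolmogorov's theorem, a function from the cylinders to $[0,\infty)$ whose value on each cylinder is the sum of its values on the halves extends to a Borel measure. The characteristic functions of cylinders span a dense subspace of the $L^2$-space of this measure.

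\begin{lemma}\label{coordinates}
Let $E_1,E_2,\dots$ be commuting projections on~$\hilb$. There are a Borel probability measure $\mu$ on~$\Omega$, a Borel function $d:\Omega\to\{1,2,\dots,\infty\}$, and a unitary identification
$$
\hilb=\{f\in L^2(\Omega,\mu;\ell^2): f(t)\in\cK_{d(t)}\text{ a.e.}\}
$$
under which $E_n=P_{C_n}$ for all~$n$.
\end{lemma}

\begin{proof}
For a cylinder $C$ as above, let $Q_C$ be the product of the $E_n$ with $a_n=1$ and the $I-E_n$ with $a_n=0$. For each $x\in\hilb$, the closed span $\hilb_x$ of the vectors $Q_Cx$ reduces every~$E_n$. Taking a maximal orthogonal family of such subspaces, we get a finite or countable decomposition $\hilb=\bigoplus_j\hilb_{x_j}$, and we may assume that $\sum_j\norm{x_j}^2=1$.

The formula $\mu_j(C)=\norm{Q_Cx_j}^2$ defines a Borel measure. Put $\mu=\sum_j\mu_j$ and $h_j=d\mu_j/d\mu$, choosing the densities so that $\sum_jh_j=1$ everywhere. The map $Q_Cx_j\mapsto\chi_Ch_j^{1/2}$ preserves inner products. It extends to a unitary from $\hilb_{x_j}$ onto $L^2(\{h_j>0\},\mu)$ which carries $E_n$ to~$P_{C_n}$. Thus $\hilb$ becomes the space of those $f\in L^2(\Omega,\mu;\ell^2)$ for which $f(t)$ is supported on $\{j:h_j(t)>0\}$.

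Let $d(t)$ be the size of this set, and relabel its elements $1,2,\dots$ in increasing order. The new label of $j$ is $\#\{i\le j:h_i(t)>0\}$, a Borel function of~$t$. Hence the relabelling is a unitary onto the required space, and it commutes with every~$P_A$.
\end{proof}

Since $d\ge1$, the constant function $e_1$ belongs to~$\hilb$. In particular, $P_A=P_B$ on $\hilb$ if and only if $A$ and $B$ differ by a null set.

\begin{proposition}\label{band}
Let $\cS$ be a self-adjoint semigroup of partial isometries, and let $(E_n)$ be a strongly dense sequence in $\cP(\cS)$. Then the members of $\cP(\cS)$ commute and, under the identification of Lemma~\ref{coordinates},
$$
\cE(\cS)=\{P_A: A\subseteq\Omega\text{ is Borel}\}.
$$
\end{proposition}

\begin{proof}
The first assertion is due to Halmos and Wallen \cite{HW69}. If $E,F\in\cP(\cS)$, then $EFE=(FE)^*(FE)$ is a projection. So $R=(I-E)FE$ satisfies $R^*R=EFE-(EFE)^2=0$. Hence $FE=EFE$ is self-adjoint, and $FE=EF$.

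The Boolean algebra $\{P_A\}$ is strongly closed. Indeed, if $P_{A_k}\to E$ strongly, then evaluation at $e_1$ shows that $(\chi_{A_k})$ converges in $L^2(\mu)$. A subsequence tends a.e.\ to some $\chi_A$, and $E=P_A$ by dominated convergence. This algebra therefore contains $\cP(\cS)$ and is closed under suprema, which are strong limits of finite suprema. So it contains $\cE(\cS)$. Conversely, the sets $A$ with $P_A\in\cE(\cS)$ form a $\sigma$-algebra containing every~$C_n$.
\end{proof}

\section{The representation}\label{section-3}

We can now prove the structure theorem. In its statement, $\int_X^\oplus T_t\,d\mu(t)$ is only a name for the operator that sends $f$ to the function $t\mapsto T_tf(t)$ on~$X$.

\begin{theorem}[{\cite[Theorem~3.1]{PR}}]\label{main}
Let $\cS$ be an irreducible self-adjoint semigroup of partial isometries on~$\hilb$. There are a probability space $(\Omega,\mu)$, a Hilbert space~$\cK$, and a unitary identification $\hilb=L^2(\Omega,\cK)$ under which $\cE(\cS)=\{P_A:A\text{ is measurable}\}$ and every $T\in\cS$ has the following properties.
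\begin{enumerate}
\item There are measurable sets $X_T,Y_T\subseteq\Omega$ such that $T$ has initial space $L^2(X_T,\cK)$ and final space $L^2(Y_T,\cK)$.
\item There are a bijection $\varphi_T:X_T\to Y_T$, preserving measurable sets and null sets in both directions, a measurable weight $w_T:Y_T\to(0,\infty)$, and a measurable family $(T_t)_{t\in X_T}$ of unitaries on~$\cK$ such that
$$
T=U_T\int_{X_T}^\oplus T_t\,d\mu(t),
\qquad
(U_Tf)(s)=w_T(s)f(\varphi_T^{-1}(s)),
$$
and $U_T$ is an isometry of $L^2(X_T,\cK)$ onto $L^2(Y_T,\cK)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Represent $\hilb$ as in Proposition~\ref{band}. Fix $T\in\cS$ and write $T^*T=P_X$ and $TT^*=P_Y$.

\smallskip
{\it Step 1: the point map}. The operator $T^*E_nT=(E_nT)^*(E_nT)$ is a projection in $\cS$ dominated by~$P_X$, so it equals $P_{X_n}$ for some Borel set $X_n\subseteq X$. Define a Borel map $\varphi:X\to\Omega$ by
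$$
\varphi(t)=\bigl(\chi_{X_1}(t),\chi_{X_2}(t),\dots\bigr).
$$
Then, for every Borel set $B\subseteq\Omega$,
\begin{equation}\label{covariance}
P_BT=TP_{\varphi^{-1}(B)},
\quad\text{and hence}\quad
T^*P_BT=P_{\varphi^{-1}(B)}.
\end{equation}
Indeed, for $B=C_n$ the first identity reads $E_nT=TT^*E_nT$, which holds because $E_n$ commutes with~$TT^*$. The sets satisfying it are closed under complements (as $T=TP_X$), finite intersections and increasing countable unions, so they form a $\sigma$-algebra.

The same construction for $T^*$ gives $\psi:Y\to\Omega$ with
\begin{equation}\label{covariance-adjoint}
TP_A=P_{\psi^{-1}(A)}T
\quad\text{and}\quad
TP_AT^*=P_{\psi^{-1}(A)}.
\end{equation}
Combining the two, we get
$$
P_{\varphi^{-1}(\psi^{-1}(A))}=T^*TP_AT^*T=P_{X\cap A}.
$$
The case $A=\Omega$ shows that $\varphi(t)\in Y$ for almost every $t\in X$. The cases $A=C_n$ show that $\psi(\varphi(t))$ and $t$ have the same coordinates for almost every $t\in X$. By this and symmetry, the Borel sets
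$$
\{t\in\varphi^{-1}(Y):\psi(\varphi(t))=t\}
\quad\text{and}\quad
\{s\in\psi^{-1}(X):\varphi(\psi(s))=s\}
$$
have full measure in $X$ and~$Y$, respectively. Replace $X$ and $Y$ by them. Now $\varphi:X\to Y$ and $\psi:Y\to X$ are mutually inverse Borel bijections, and they preserve null sets by \eqref{covariance} and~\eqref{covariance-adjoint}.

Consequently, the measure $B\mapsto\mu(\varphi^{-1}(B))$ on $Y$ has a density $w^2$ with respect to~$\mu$, where $0<w<\infty$. By change of variables, $Uf=w\cdot(f\circ\psi)$ is a unitary from $L^2(X,\ell^2)$ onto $L^2(Y,\ell^2)$, with inverse $g\mapsto(g/w)\circ\varphi$.

\smallskip
{\it Step 2: the unitaries}. The operator $W=U^{-1}T$ maps $P_X\hilb$ isometrically onto
\begin{equation}\label{range}
U^{-1}P_Y\hilb=\{g\in L^2(X,\ell^2): g(t)\in\cK_{d(\varphi(t))}\text{ a.e.}\}.
\end{equation}
For Borel $A\subseteq X$ we have $TP_A=P_{\varphi(A)}T$ and $UP_A=P_{\varphi(A)}U$, so $WP_A=P_AW$. Hence $\ip{P_AWf}{Wg}=\ip{P_Af}{g}$ for $f,g\in P_X\hilb$. Since $A$ is arbitrary,
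\begin{equation}\label{pointwise}
\ip{(Wf)(t)}{(Wg)(t)}=\ip{f(t)}{g(t)}\quad\text{for a.e. }t\in X.
\end{equation}

Put $u_i=\chi_{X\cap\{d\ge i\}}e_i$. Applying \eqref{pointwise} to the countably many pairs $u_i,u_j$, we see that for almost every $t\in X$ the formula
$$
T_te_i=(Wu_i)(t),\qquad i\le d(t),
$$
defines an isometry $T_t:\cK_{d(t)}\to\cK_{d(\varphi(t))}$. Its matrix entries are measurable in~$t$. Given $f\in P_X\hilb$, take $g=u_i$ in \eqref{pointwise} and expand $f(t)$ in the basis $(e_i)$ to obtain
$$
\ip{(Wf)(t)}{T_tf(t)}=\norm{f(t)}^2\quad\text{a.e.}
$$
Both vectors on the left have norm $\norm{f(t)}$, the first by \eqref{pointwise} with $g=f$. Therefore $(Wf)(t)=T_tf(t)$ a.e.

By \eqref{range}, each of the countably many functions $\chi_{\{d\circ\varphi\ge i\}}e_i$ has the form~$Wf$. So, for almost every~$t$, the range of $T_t$ contains all $e_i$ with $i\le d(\varphi(t))$. Thus $T_t$ is unitary and, in particular, $d(\varphi(t))=d(t)$ a.e.\ on~$X$.

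\smallskip
{\it Step 3: irreducibility}. Choose $k$ such that $\Omega_k=\{d=k\}$ has positive measure. By \eqref{covariance} and Step~2, $P_{\Omega_k}T=TP_{\Omega_k}$ for every $T\in\cS$. Irreducibility gives $P_{\Omega_k}=I$, so $\hilb=L^2(\Omega,\cK)$ with $\cK=\cK_k$. For each $T$, take the $X$, $Y$, $\varphi$ and $w$ found above, restrict $U$ to $\cK$-valued functions, and put $T_t=I$ on the exceptional null set. Then $T=UW$ is the required factorization. The assertion about $\cE(\cS)$ is Proposition~\ref{band}.
\end{proof}

\begin{remark}
Steps 1 and 2 apply to every self-adjoint semigroup of partial isometries. Without irreducibility we therefore get $\hilb=\bigoplus_kL^2(\Omega_k,\cK_k)$, where each summand reduces $\cS$ and properties (1) and (2) hold on each summand. This is the general form of the theorem, given in \cite[Remark~3.3]{PR}.
\end{remark}

The result with which the original proof begins now follows from Step~1.

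\begin{corollary}[{\cite[Theorem~2.5]{PR}}]
If $\cS$ is a self-adjoint semigroup of partial isometries, then so is the semigroup generated by $\cS\cup\cE(\cS)$, and its set of projections is~$\cE(\cS)$.
\end{corollary}

\begin{proof}
By \eqref{covariance}, this self-adjoint semigroup consists of the operators $TP_A$ with $T\in\cS\cup\{I\}$ and $A$ Borel. If $T^*T=P_X$, then $(TP_A)^*(TP_A)=P_{X\cap A}\in\cE(\cS)$, which proves both assertions.
\end{proof}

We finish with the second structure theorem of \cite{PR}, which does not assume self-adjointness and is independent of Theorem~\ref{main}. Its original proof uses Turovskii's theorem on Volterra semigroups and the Halmos--Wallen classification of power partial isometries. We avoid the first by the argument applied to minimal projections in \cite[Section~2]{BMPR}, and the second by a norm computation. The final identification of the blocks follows~\cite{PR}.

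\begin{notation}
For a group $\cU$ of unitary matrices and $k\in\bbN\cup\{\infty\}$, consider the $k\times k$ block matrices with blocks in $\cU\cup\{0\}$. Those with at most one non-zero block form $\cS_0^k(\cU)$. Those with at most one non-zero block in each row and each column form $\cS_1^k(\cU)$.
\end{notation}

\begin{theorem}[{\cite[Theorem~3.12]{PR}}]
Let $\cS$ be a norm-closed irreducible semigroup of partial isometries with a non-zero compact member, and let $r$ be the least non-zero rank in~$\cS$. Then, up to unitary equivalence,
$$
\cS_0^k(\cU)\subseteq\cS\cup\{0\}\subseteq\cS_1^k(\cU)
$$
for some $k\in\bbN\cup\{\infty\}$ and some irreducible group $\cU$ of $r\times r$ unitaries.
\end{theorem}

For $k>1$ the first inclusion forces $0\in\cS$. Zero is adjoined only to cover the case $\cS=\cU$.

\begin{proof}
Compact partial isometries have finite rank, so $r<\infty$. We use two standard facts. First, $A\cS B\ne\{0\}$ for all non-zero operators $A$ and~$B$: by irreducibility, the common kernel of $\cS$ is zero and $\cS B\hilb$ has dense span. Second, the identity is a limit of a subsequence of the powers of any unitary matrix, so a closed semigroup of unitary matrices is a group.

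Let $F\in\cS$ have rank $r$ and range~$\cM$. Choose $S\in\cS$ with $FSF\ne0$ and put $G=FS$. Minimality of $r$ gives $G\cM=\cM$, so the partial isometries $G$ and $G^2$ both have range~$\cM$. Thus $\norm{G^*G^*x}=\norm{x}=\norm{G^*x}$ for $x\in\cM$, which places $G^*x$ in the initial space $\cM$ of~$G^*$. Hence $G$ is unitary on $\cM$ and zero on~$\cM^\perp$. The projection onto $\cM$ is a limit of powers of~$G$, so it lies in~$\cS$.

If $P$ and $Q$ are two such projections and $PQ\ne0$, then $PQ$ is a partial isometry of rank~$r$. So $P$ is isometric on $Q\hilb$, and $P=Q$. The distinct ranges $\cM_1,\cM_2,\dots$ of the members of rank $r$ are therefore orthogonal. Let $k$ be their number and $P_i\in\cS$ the projection onto~$\cM_i$. For $T\in\cS$, the operator $TP_j$ has rank $0$ or~$r$, so $T$ either annihilates $\cM_j$ or maps it isometrically onto some~$\cM_i$. By irreducibility, $\hilb=\bigoplus_i\cM_i$. All non-zero blocks of $T$ are unitary, and since $\norm{T}\le1$ there is at most one in each row and column.

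The non-zero members of $P_1\cS P_1$ form a closed semigroup of unitaries on~$\cM_1$, hence a group~$\cU$. Choose non-zero $V_i\in P_i\cS P_1$ and $R_i\in P_1\cS P_i$. Then $V_i^*=(R_iV_i)^{-1}R_i\in\cS$, the inverse being taken in~$\cU$. Identify $\cM_i$ with $\cM_1$ through~$V_i$. The two inclusions follow from $V_i\,\cU V_j^*\subseteq\cS$ and $V_i^*\cS V_j\subseteq\cU\cup\{0\}$. Finally, if $\cL\subseteq\cM_1$ is $\cU$-invariant, then $\bigoplus_iV_i\cL$ is $\cS$-invariant. Hence $\cU$ is irreducible.
\end{proof}

\begin{thebibliography}{00}

\bibitem{BMPR}
J.~Bernik, L.W.~Marcoux, A.I.~Popov, H.~Radjavi,
\emph{On selfadjoint extensions of semigroups of partial isometries},
Trans. Amer. Math. Soc. 368 (2016), no. 11, 7681--7702.

\bibitem{DP85}
J.~Duncan, A.L.T.~Paterson,
\emph{$C^*$-algebras of inverse semigroups},
Proc. Edinburgh Math. Soc. (2) 28 (1985), no. 1, 41--58.

\bibitem{HW69}
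P.R.~Halmos, L.J.~Wallen,
\emph{Powers of partial isometries},
J. Math. Mech. 19 (1969/1970), 657--663.

\bibitem{Kechris}
A.S.~Kechris,
\emph{Classical descriptive set theory}.
Graduate Texts in Mathematics, 156. Springer-Verlag, New York, 1995.

\bibitem{Mackey}
G.W.~Mackey,
\emph{Unitary representations of group extensions. I},
Acta Math. 99 (1958), 265--311.

\bibitem{Nesh}
S.~Neshveyev,
\emph{A disintegration theorem for non-second-countable \'etale groupoids},
preprint (2026), arXiv:2607.06010.

\bibitem{Pat98}
A.L.T.~Paterson,
\emph{Groupoids, inverse semigroups, and their operator algebras}.
Progress in Mathematics, 170. Birkh\"auser, Boston, MA, 1999.

\bibitem{PR}
A.I.~Popov, H.~Radjavi,
\emph{Semigroups of partial isometries},
Semigroup Forum 87 (2013), 663--678. Statement numbers refer to arXiv:1306.1973.

\end{thebibliography}
\end{document}
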